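# Monotonicity of the interval resolution global dimension by restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Escolar and Tada proved that the interval resolution global dimension of a finite poset $P$ is at least that of any full subposet $Q$. We give a short elementary proof. Every $Q$-module extends to a $P$-module whose socle is supported in $Q$, and the minimal interval resolution of such a module restricts to an interval resolution over $Q$.

## 1. Introduction

Fix a field $k$. For a finite poset $P$, write $d_P(M)$ for the interval resolution dimension of a $P$-module $M$, and $D(P)=\sup_M d_P(M)$ for the interval resolution global dimension. The definitions are recalled in Section 2.

**Theorem A** (Aoki–Escolar–Tada [AET, Theorems 1.2 and 4.1]). *If $Q$ is any full subposet of a finite poset $P$, then $D(Q)\le D(P)$.*

### Previous work

The difficulty is that restriction from $P$ to $Q$ does not preserve interval resolutions in general (see Section 4). The proof in [AET, §§4.1–4.3] gets around this in three stages.

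1. It constructs the intermediate extension functor $\Theta$ as the image of a natural map from induction to coinduction, and proves $\mathrm{Res}\circ\Theta\cong 1$.
2. It uses Kuhn's characterization of $\Theta$ [K, Proposition 4.6] to show that $\Theta$ sends an interval module to the interval module on the convex hull.
3. It compares a resolution over $Q$ with one over $P$. For this it introduces a splitting condition on pairs of modules, involving both functors, and propagates the condition through the syzygies by a diagram chase.

This is the only direct proof I know, and it is the one to which the 2026 survey [BBS] refers.

Related results show that *extension* from $Q$ to $P$ preserves interval resolutions for special embeddings: convex subposets [AET, §3.2], aligned grid inclusions [BDHS], and aligned interior systems [AT]. Aoki [Ao] recently obtained a combinatorial formula for $D(P)$. That is a much deeper result, which rests on computing all Ext groups between simple modules over the interval endomorphism algebra.

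### What is new

We put a condition on the module instead of the embedding, and we restrict resolutions instead of extending them. Write $N_{pq}\colon N_p\to N_q$ for the structure maps of a $P$-module $N$.

**Definition.** $Q$ *detects* $N$ if, for every $p\in P$ and every nonzero $v\in N_p$, there is $q\in Q$ with $q\ge p$ and $N_{pq}v\neq0$.

Equivalently, the socle of $N$ is supported in $Q$.

**Theorem B.** *Let $Q$ be any full subposet of a finite poset $P$. If $Q$ detects $N$, then the minimal interval resolution of $N$ restricts to an interval resolution of $N|_Q$. In particular, $d_Q(N|_Q)\le d_P(N)$.*

Every $Q$-module is the restriction of a detected module, so Theorem A follows at once. All three stages above disappear. We use no interval-preserving extension functor and no convex hulls, and the resolution over $Q$ is simply read off from the one over $P$. We assume neither connectedness of the posets nor finiteness of $D(P)$.

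To my knowledge, Theorem B and this route to Theorem A are new. The supporting ingredients are known, and we reprove them:

- Lemma 1 is the usual right Kan extension.
- Lemma 2 is the summand-injectivity theorem [AET, Theorem 1.1], found independently by Asashiba [As]. We use the argument of [AET], where the result is not used for monotonicity.
- That quotients of interval modules are interval-decomposable is the dual of [AENY, Lemma 4.4]. The resulting device of replacing a map by the inclusion of its image also appears in [AET] and [BDHS].

The appendix gives a short proof of the remaining theorem of [AET], the classification of posets with $D(P)=0$.

## 2. Definitions and two standard facts

A *$P$-module* is a functor from $P$ to finite-dimensional $k$-vector spaces. A subset $S\subseteq P$ is *convex* if $x\le y\le z$ and $x,z\in S$ imply $y\in S$. For such $S$, the module $k_S$ equals $k$ on $S$ and $0$ elsewhere, with identity maps inside $S$.

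An *interval* is a nonempty connected convex subset $I$, and $k_I$ is an *interval module*. A module is *interval-decomposable* if it is isomorphic to a finite direct sum of interval modules.

**(F1)** *For convex $S$, every quotient of $k_S$ is interval-decomposable. Restriction to a full subposet preserves interval-decomposability.*

Indeed, $k_S$ is the direct sum of the $k_I$ over the connected components $I$ of $S$. A submodule of $k_S$ is $k_T$ for some $T$ upward closed in $S$, and the quotient is $k_{S\setminus T}$, with $S\setminus T$ convex. Finally $k_S|_Q=k_{S\cap Q}$, with $S\cap Q$ convex in $Q$.

An *approximation* of $M$ is a morphism $f\colon X\to M$, with $X$ interval-decomposable, through which every morphism from an interval module to $M$ factors. Every morphism from an interval-decomposable module to $M$ then factors through $f$ too. Approximations are surjective, because each vector of $M_p$ lies in the image of a morphism $k_{\{x\,:\,x\ge p\}}\to M$.

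An approximation $f$ is a *cover* if every $h\in\operatorname{End}X$ with $fh=f$ is invertible. As there are only finitely many intervals, covers exist and are unique up to isomorphism (see [ARS, §I.2]). Write $\Omega M$ for the kernel of the cover of $M$.

An *interval resolution* of $M$ consists of short exact sequences
$$0\to K_{i+1}\to X_i\to K_i\to0\qquad(i\ge0,\ K_0=M)$$
in which each $X_i\to K_i$ is an approximation. It is *minimal* if each of these maps is a cover, so that $K_i=\Omega^iM$. By definition, $d_P(M)$ is the least $n\ge0$ with $\Omega^{n+1}M=0$, or $\infty$ if there is none. As usual, the minimal resolution is the shortest:

**(F2)** *If $M$ has an interval resolution with $K_{n+1}=0$, then $d_P(M)\le n$.*

For completeness, we check by induction that $\Omega^iM$ is a direct summand of $K_i$. Let $\iota\colon\Omega^iM\to K_i$ have a retraction $\rho$. Let $f\colon X\to\Omega^iM$ be the cover and $g\colon X_i\to K_i$ the given approximation. Choose $u,v$ with $gu=\iota f$ and $fv=\rho g$. Then $fvu=f$, so $vu$ is invertible. It restricts to an automorphism of $\ker f$ that factors through $\ker g$, which completes the induction.

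## 3. The proof

Fix a full subposet $Q\subseteq P$. "Detected" means detected by $Q$. Clearly, submodules and direct sums of detected modules are detected.

**Lemma 1.** *Every $Q$-module $M$ is isomorphic to the restriction of a detected $P$-module.*

*Proof.* Let $N_p$ be the space of families $(m_q)_{q\in Q,\,q\ge p}$ with $m_q\in M_q$ and $M_{qq'}m_q=m_{q'}$ whenever $q\le q'$. Let the structure maps forget coordinates. For $q\in Q$, a family in $N_q$ is freely determined by its coordinate $m_q$, so $N|_Q\cong M$. Under this isomorphism, $N_{pq}$ is the projection to the coordinate $q$. A nonzero family has a nonzero coordinate, so $N$ is detected. ∎

**Lemma 2.** *Let $f\colon X=\bigoplus_{j=1}^m Y_j\to N$ be a cover, where the $Y_j$ are interval modules. Then $f$ is injective on each $Y_j$. Hence, if $N$ is detected, so is $\Omega N$.*

*Proof.* Factor $f$ as
$$X\xrightarrow{\ \pi\ }\bigoplus_j f(Y_j)\xrightarrow{\ g\ }N.$$
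The middle term is interval-decomposable by (F1), so $g=fs$ for some $s$. Then $fs\pi=f$, so $s\pi$ is invertible and $\pi$ is injective. This proves the first claim. It also embeds $\Omega N\subseteq X$ in $N^m$, which proves the second. ∎

Since $f$ is also surjective, $X$ and $N$ have the same support. Thus Lemma 2 gives all of [AET, Theorem 1.1].

**Lemma 3.** *If $N$ is detected and $f\colon X\to N$ is an approximation, then $f|_Q$ is an approximation of $N|_Q$.*

*Proof.* By (F1), $X|_Q$ is interval-decomposable. Let $I$ be an interval of $Q$ and $\varphi\colon k_I\to N|_Q$ a morphism. Put $v_q=\varphi_q(1)$ for $q\in I$, and $v_q=0$ for $q\in Q\setminus I$.

Let $U=\{p\in P: p\ge a\text{ for some }a\in I\}$. This set is upward closed, hence convex. For $p\in U$, choose $a\in I$ with $a\le p$ and set
$$w_p=N_{ap}v_a .$$
For every $q\in Q$ with $q\ge p$, naturality of $\varphi$ gives
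$$N_{pq}w_p=N_{aq}v_a=v_q .$$
The right side does not involve $a$. Since $N$ is detected, $w_p$ is therefore independent of the choice of $a$.

It follows that $N_{pp'}w_p=w_{p'}$ for $p\le p'$ in $U$, so the vectors $w_p$ define a morphism $k_U\to N$. Its image $W$ is interval-decomposable by (F1). Hence the inclusion $W\subseteq N$ equals $fs$ for some $s\colon W\to X$. Since $w_a=v_a$ for $a\in I$, the morphism $\varphi$ takes values in $W|_Q$. Thus $s|_Q\circ\varphi$ lifts $\varphi$ through $f|_Q$. ∎

**Proof of Theorem B.** By Lemma 2, every $\Omega^iN$ is detected. Restrict the sequences
$$0\to\Omega^{i+1}N\to X_i\to\Omega^iN\to0$$
of the minimal resolution to $Q$. They remain exact, and by Lemma 3 they form an interval resolution of $N|_Q$. Now (F2) gives $d_Q(N|_Q)\le d_P(N)$. ∎

**Proof of Theorem A.** Given a $Q$-module $M$, choose $N$ as in Lemma 1. By Theorem B,
$$d_Q(M)\le d_P(N)\le D(P).\qquad∎$$

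## 4. Two remarks

**The hypothesis of Theorem B cannot be dropped.** Let $P=\{a,b,c,d\}$ with $a,b<c<d$ and with $a,b$ incomparable. Let $Q=\{a,b,d\}$. Define $N$ by the inclusions of $N_a=ke_1$ and $N_b=ke_2$ in $N_c=k^2$, and the map $(x,y)\mapsto x+y$ from $N_c$ to $N_d=k$. Then $N|_Q\cong k_Q$, and the vector $e_1-e_2\in N_c$ shows that $N$ is not detected.

If the cover of $N$ restricted to an approximation, that restriction would split. As $\operatorname{End}k_Q=k$, some interval summand of the cover would then map nontrivially to $N$ at all of $a,b,d$. By convexity this summand would be $k_P$. But $\operatorname{Hom}(k_P,N)=0$, because $ke_1\cap ke_2=0$.

**The argument also works for infinite posets.** Allow arbitrary posets, vector spaces and direct sums. Call a direct summand of a direct sum of interval modules *relatively projective*. Allow these as sources of approximations, and define $d_P$ as the least length of a resolution. Then Theorem A still holds.

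Indeed, (F1) and Lemmas 1 and 3 are unchanged, and restriction preserves relative projectives. In place of the cover, use the sum map $\bigoplus W\to N$, where $W$ runs over all submodules of $N$ isomorphic to interval modules. This is an approximation, since the image of any $k_I\to N$ is a direct sum of such submodules. Its source and kernel are detected whenever $N$ is.

Iterating gives, for detected $N$, a resolution that restricts to a resolution of $N|_Q$. If $d_P(N)\le n$, then its kernel $K_n$ is relatively projective by Schanuel's lemma. So is $K_n|_Q$, and hence $d_Q(N|_Q)\le n$.

## Appendix. Posets of dimension zero

Nothing here is used above. For $m,\ell\ge1$, let $C_{m,\ell}$ be the disjoint union of two chains with $m$ and $\ell$ elements, with a minimum $\hat0$ and a maximum $\hat1$ adjoined. Note that $D(P)=0$ exactly when every $P$-module is interval-decomposable. This can be checked on each connected component.

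**Theorem C** ([AET, Theorem 1.3]). *A finite connected poset $P$ has $D(P)=0$ if and only if its Hasse diagram is a path, with any orientation, or $P\cong C_{m,\ell}$ for some $m,\ell$.*

Like [AET], we use Gabriel's theorem in type $A$ [G]: if the Hasse diagram is a path, every module is interval-decomposable. Linear algebra replaces their use of special biserial algebras and Auslander–Reiten quivers. Other direct treatments of $C_{m,\ell}$ appear in [AET2] and [AL], and I claim no priority for this appendix.

*Proof.* Suppose $D(P)=0$, and suppose that a vertex $c$ of the Hasse diagram has three distinct neighbours. These four elements form a full subposet $Q$ whose Hasse diagram is a star. Choose distinct lines $L_1,L_2,L_3\subset k^2$ and put $k^2$ at $c$. At the $i$-th neighbour put $L_i$ if it lies below $c$, and $k^2/L_i$ if it lies above, with the natural maps.

An endomorphism of this $Q$-module is determined by its value at $c$. That value preserves three lines, so it is scalar. The module is therefore indecomposable, and it is not an interval module. So $D(Q)>0$, contradicting Theorem A. Hence the Hasse diagram of $P$ is a path or a cycle.

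A cycle with exactly one source is some $C_{m,\ell}$. In a cycle with at least two sources, no two distinct directed paths have the same endpoints, so any assignment of linear maps to the arrows defines a module. Put $k^2$ at every vertex, the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on one arrow, and identities on the others. The endomorphism ring is the local ring $k[t]/(t^2)$. This is again an indecomposable non-interval module, a contradiction.

Conversely, paths are covered by Gabriel's theorem. Let $M$ be an indecomposable module over $P=C_{m,\ell}$. If $M_{\hat0\hat1}\neq0$, choose $v\in M_{\hat0}$ and a linear form $\lambda$ on $M_{\hat1}$ with $\lambda(M_{\hat0\hat1}v)=1$. They define morphisms $k_P\to M\to k_P$ whose composite is the identity, so $M\cong k_P$.

Otherwise, let $V$ be the submodule generated by $M_{\hat0}$, so that $V_{\hat1}=0$. We build a complementary submodule $W$. Set $W_{\hat0}=0$ and $W_{\hat1}=M_{\hat1}$, and work down each of the two chains. Suppose that $p$ has successor $p'$ and that $M_{p'}=V_{p'}\oplus W_{p'}$. Since $V_p\to V_{p'}$ is onto,
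$$M_p=V_p+M_{pp'}^{-1}(W_{p'}).$$
So we can choose a complement $W_p$ of $V_p$ in $M_p$ that lies inside $M_{pp'}^{-1}(W_{p'})$.

Then $M=V\oplus W$ as modules, so $M=V$ or $M=W$. Thus $M$ is supported on $P\setminus\{\hat1\}$ or on $P\setminus\{\hat0\}$. Each of these is a convex subposet whose Hasse diagram is a path, so $M$ is an interval module. ∎
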